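# The local structure of the moduli space of vector bundles over a curve, without the slice theorem

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Fix an algebraically closed field $k$ of characteristic zero, a smooth connected projective curve $X$ of genus $g\ge 2$ over $k$, and a point $x\in X$. Denote by $SU(r,d)$ the moduli space of semi-stable bundles of rank $r\geq 2$ and determinant $\mathcal O(dx)$. Each point $[E]$ is represented by a unique direct sum of stable bundles, the graded object $F=gr(E)$. The main theorem of Laszlo's paper ([L], theorem I.3) identifies the completed local ring of $SU(r,d)$ at $[E]$ with the completion at the origin of

$$A_E=k[\operatorname{Ext}^1_0(F,F)]^{\operatorname{Aut}F}.$$

Laszlo deduces this from Luna's étale slice theorem [Lu], and later work follows the same route (see [Se], [G-G-L]). One writes the moduli space locally as a quotient $\Omega/\!/G$ and takes a point with closed orbit, stabilizer $H$ and normal space $N$. One then constructs a slice $S$, the twisted product $G\times^HS$, and étale maps $G\times^HS\to\Omega$ and $S\to N$. Finally, Luna's fundamental lemma is applied to each of these maps. The shortest proof of that lemma known to us is Knop's ([K]; see also [D], [Lo]). A second route goes through the deformation theory of stacks ([A], [A-H-R]).

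The aim of this note is to give a direct proof, for every $r$, $d$ and $E$. The isomorphism is a substitution: *expand an invariant function in a Taylor series at one point of the closed orbit, and set the coordinates along the orbit equal to zero.* One computation of leading terms shows that this works (proposition I.2). No slice, twisted product, étale morphism or fundamental lemma is needed. The étale form of the theorem becomes a corollary (I.4).

Two ingredients are borrowed from the usual proofs of the fundamental lemma. One is the filtration by the order of vanishing along the orbit; its graded ring is used in [Lo], the closest argument we know. The other is the comparison of this filtration with the adic one by means of a Rees algebra (see [K], [D]), which is needed here only once and only for invariants. The simplification is that the graded ring is identified directly with $A_E$, so that all the intermediate spaces disappear.

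In sections II and III we derive the tangent cones and multiplicities at sums of two stable bundles, and the statements of [L] on the Coble quartic. At the trivial bundle of rank 2, a count of weights replaces the second fundamental theorem of invariant theory and the Harris–Tu formula. It gives the multiplicity $\frac{2^{g-2}}{g-1}\binom{2g-4}{g-2}$, which for $g\ge4$ corrects the value in the arXiv version of [L] (remark III.3). We do not revisit the sections of [L] on rank 3 and on theta divisors.

**Notations and conventions.** Schemes are of finite type over $k$ and points are closed. For a vector space $N$, we put $k[N]=\bigoplus_n\operatorname{Sym}^nN^\vee$ and $k[[N]]=\prod_n\operatorname{Sym}^nN^\vee$. Statements of [L] are numbered as in its arXiv version, the only one with which we have compared.

Two facts about a reductive group are used ([M], chapter 1). Its rational representations are semi-simple, so that taking invariants is exact. Its invariants in a finitely generated algebra are finitely generated (Hilbert's theorem).

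Write $F=gr(E)=\bigoplus F_i^{\oplus m_i}$, where the $F_i$ are pairwise non isomorphic stable bundles of ranks $r_i$. The group $\operatorname{Aut}F=\prod GL_{m_i}$ is reductive. It acts by conjugation on

$$\operatorname{Ext}^1_0(F,F)=\operatorname{Ker}\bigl(\operatorname{Tr}:\operatorname{Ext}^1(F,F)\to H^1(X,\mathcal O)\bigr).$$

In [L], the ring $A_E$ is defined using the subgroup $G_E$ of automorphisms of determinant 1. This gives the same ring, because $\operatorname{Aut}F=k^*\cdot G_E$ and scalars act trivially. Since $A_E$ is graded and finitely generated, its completion $\hat A_E$ at the origin is the product of its homogeneous components.

## I. Local structure of $SU(r,d)$ and Taylor expansion of invariants

We first recall how the moduli space is constructed. Choose $\ell\gg0$, so that in particular $E'(\ell x)$ is globally generated and has no $H^1$ for every semi-stable $E'$ of rank $r$ and degree $d$. Let $V$ be a vector space of dimension $\chi(E'(\ell x))$ and let $G=GL(V)$. Let $\mathcal Q'$ be the open part of the Quot scheme parametrizing the quotients $V\otimes\mathcal O(-\ell x)\to E'$ with $E'$ as above and $V\to H^0(E'(\ell x))$ bijective. Let $\mathcal Q$ be the fibre of $\det:\mathcal Q'\to\operatorname{Pic}^d(X)$ over $\mathcal O(dx)$, and let $q\in\mathcal Q$ be a point given by a sequence

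$$0\to\mathcal K\to V\otimes\mathcal O(-\ell x)\to F\to0.\tag{1}$$

We start from the same standard facts as [L].

(a) There is a good quotient $\pi:\mathcal Q\to SU(r,d)$. In particular $\pi$ is affine and $\mathcal O_{SU(r,d)}=(\pi_*\mathcal O_{\mathcal Q})^G$. The orbit of $q$ is closed, and its stabilizer is $H=\operatorname{Aut}F$ ([H-L], §4.3).

(b) One has $T_q\mathcal Q'=\operatorname{Hom}(\mathcal K,F)$, and $\mathcal Q'$ is smooth at $q$ if $\operatorname{Ext}^1(\mathcal K,F)=0$. Up to sign, the differential of $\det$ is $\operatorname{Tr}\circ\,\delta$, where $\delta:\operatorname{Hom}(\mathcal K,F)\to\operatorname{Ext}^1(F,F)$ is the coboundary of (1) ([H-L], §§2.2 and 4.5).

**LEMMA 1.** — *The scheme $\mathcal Q$ is smooth at $q$, and the $H$-module $T_q\mathcal Q/T_q(Gq)$ is isomorphic to $\operatorname{Ext}^1_0(F,F)$.*

Proof: apply $\operatorname{Hom}(-,F)$ to (1). Since $H^1(F(\ell x))$ and $\operatorname{Ext}^2(F,F)$ vanish, we get $\operatorname{Ext}^1(\mathcal K,F)=0$ and an exact sequence of $H$-modules

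$$\operatorname{End}V\longrightarrow\operatorname{Hom}(\mathcal K,F)\overset{\delta}{\longrightarrow}\operatorname{Ext}^1(F,F)\longrightarrow0.$$

The first arrow is, up to sign, the differential of the orbit map, so its image is $T_q(Gq)$. The trace is onto, because $r$ is invertible in $k$. Hence $\det$ is smooth at $q$, and $T_q\mathcal Q=\delta^{-1}\operatorname{Ext}^1_0(F,F)$. ∎

**PROPOSITION 2.** — *Let a reductive group $G$ act on $\Omega=\operatorname{Spec}R$. Let $q$ be a smooth point with closed orbit $Z$ and reductive stabilizer $H$, and put $N=T_q\Omega/T_qZ$. Let $\mathfrak m\subset R^G$ be the ideal of invariants vanishing at $q$. Then the $\mathfrak m$-adic completion of $R^G$ is isomorphic to $k[[N]]^H$.*

Proof: let $I\subset\mathfrak n\subset R$ be the ideals of $Z$ and of $q$, and put $J_n=(I^n)^G$. Thus $J_0=R^G$ and $J_1=\mathfrak m$.

*The map.* The image of $I$ in $\mathfrak n/\mathfrak n^2$ is $N^\vee$. Since $H$ is reductive, there are $H$-stable subspaces $U\subset I$ and $W\subset\mathfrak n$ such that reduction modulo $\mathfrak n^2$ gives

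$$U\xrightarrow{\ \sim\ }N^\vee,\qquad U\oplus W\xrightarrow{\ \sim\ }\mathfrak n/\mathfrak n^2.$$

Bases $\underline u$ of $U$ and $\underline w$ of $W$ form a system of formal coordinates at $q$, on which $H$ acts linearly. As $Z$ is smooth, $\underline u$ generates $I$ near $q$. Taylor expansion defines an $H$-equivariant homomorphism of algebras

$$\rho:R\to k[[\underline u]]=k[[N]],\qquad f(\underline u,\underline w)\mapsto f(\underline u,0).$$

It sends $I^n$ into $(\underline u)^n$ and $\mathfrak nI^n$ into $(\underline u)^{n+1}$. The induced map $I^n/\mathfrak nI^n\to\operatorname{Sym}^nN^\vee$ is bijective, because the monomials of degree $n$ in $\underline u$ span the source and are sent to a basis of the target.

*Leading terms.* The module $I^n/I^{n+1}$ is the space of sections of a homogeneous vector bundle on $Z=G/H$, whose fibre at $q$ is $I^n/\mathfrak nI^n$. Evaluation at $q$ identifies the $G$-invariant sections with the $H$-fixed vectors of this fibre: the section with value $v$ is $\gamma q\mapsto\gamma v$. Using the exactness of invariants, we obtain

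$$J_n/J_{n+1}=(I^n/I^{n+1})^G\xrightarrow{\ \sim\ }(I^n/\mathfrak nI^n)^H\xrightarrow{\ \sim\ }(\operatorname{Sym}^nN^\vee)^H.\tag{2}$$

The composite sends $f\in J_n$ to the term of degree $n$ of $\rho(f)$. By induction on $n$, the map $\rho$ therefore identifies $R^G/J_n$ with $k[[N]]^H$ modulo the series of order $\geq n$. Hence

$$\rho:\ \varprojlim R^G/J_n\xrightarrow{\ \sim\ }k[[N]]^H.\tag{3}$$

*The topology.* By Hilbert's theorem, the algebra $\bigoplus_{n\geq0}J_nt^n=(\bigoplus_{n\geq0}I^nt^n)^G$ has finitely many homogeneous generators. Let $c\geq1$ bound their degrees in $t$. A product of generators of total degree $cn$ has at least $n$ factors of positive degree, and each such factor has its coefficient in $\mathfrak m$. Therefore

$$J_{cn}\subset\mathfrak m^n\subset J_n,$$

and the left hand side of (3) is the $\mathfrak m$-adic completion. ∎

**THEOREM 3** (Laszlo). — *For every point $[E]$ of $SU(r,d)$, the complete local $k$-algebras $\hat{\mathcal O}_{SU(r,d),[E]}$ and $\hat A_E$ are isomorphic.*

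Proof: let $\Omega\subset\mathcal Q$ be the inverse image of an affine neighbourhood of $[E]$. By (a), $\Omega$ is affine and this neighbourhood is $\Omega/\!/G$. By (a) and lemma 1, proposition 2 applies at $q$, with $H=\operatorname{Aut}F$ and $N=\operatorname{Ext}^1_0(F,F)$. ∎

**COROLLARY 4.** — *The pointed schemes $(SU(r,d),[E])$ and $(\operatorname{Spec}A_E,0)$ have a common étale neighbourhood.*

Proof: keep the notation of the two previous proofs, and let $R'=R/(\underline w)$. The $H$-scheme $\operatorname{Spec}R'$ is smooth at the fixed point $q$, with coordinates $\underline u$. Consider the homomorphisms

$$R^G\longrightarrow R'^H\longleftarrow k[\underline u]^H=A_E.$$

Expansion in $\underline u$ maps these three rings compatibly to $k[[N]]^H$. By proposition 2, it identifies each of their completions with $k[[N]]^H$. Both arrows thus induce isomorphisms of completed local rings, so they are étale at the image of $q$. ∎

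**COROLLARY 5.** — *The ring $\hat{\mathcal O}_{SU(r,d),[E]}$ is determined by $g$ and the pairs $(r_i,m_i)$.*

Proof: one has $\operatorname{Ext}^1(F,F)=\bigoplus_{i,j}\operatorname{Ext}^1(F_i,F_j)\otimes\operatorname{Hom}(k^{m_i},k^{m_j})$, and Riemann–Roch gives

$$\dim\operatorname{Ext}^1(F_i,F_j)=r_ir_j(g-1)+\delta_{ij}.$$

The $H$-module $N$ is obtained by removing $g$ trivial summands. ∎

## II. Case 1: two non isomorphic stable summands

Recall that a local ring of dimension $D$ and multiplicity $\mu$ has a Hilbert series

$$h(s)=\sum_n\dim(\mathfrak m^n/\mathfrak m^{n+1})\,s^n\ \sim\ \mu\,(1-s)^{-D}\qquad(s\to1^-).$$

This series and the tangent cone depend only on the completion. By theorem I.3, they can be computed on $A_E$.

Suppose that $F=F_1\oplus F_2$, with $F_1\not\simeq F_2$ stable. Put $e=r_1r_2(g-1)$, and let $N_0$ be the kernel of the trace on $\operatorname{Ext}^1(F_1,F_1)\oplus\operatorname{Ext}^1(F_2,F_2)$. Let

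$$\mathcal S\subset\operatorname{Ext}^1(F_1,F_2)\otimes\operatorname{Ext}^1(F_2,F_1)$$

be the cone over the Segre variety $\mathbf P^{e-1}\times\mathbf P^{e-1}$. The following computation is that of [L], §II. We repeat it because formula (1) below is needed in the next section.

**PROPOSITION 1.** — *Both $\operatorname{Spec}A_E$ and the tangent cone of $SU(r,d)$ at $[E]$ are isomorphic to $N_0\times\mathcal S$. The Zariski tangent space is $N_0\oplus\bigl(\operatorname{Ext}^1(F_1,F_2)\otimes\operatorname{Ext}^1(F_2,F_1)\bigr)$, and the multiplicity is $\binom{2e-2}{e-1}$.*

Proof: the torus $H=G_m\times G_m$ acts trivially on $N_0$. It acts by opposite non trivial characters on $\operatorname{Ext}^1(F_1,F_2)$ and $\operatorname{Ext}^1(F_2,F_1)$. If $y_i$ and $z_j$ are coordinates on these two spaces, then $A_E=k[N_0][y_iz_j]$, which is the ring of $N_0\times\mathcal S$.

Give degree 1 to $N_0^\vee$ and to the linearly independent elements $y_iz_j$. Then $A_E$ is generated in degree 1, so it is its own associated graded ring at the origin. The Hilbert series of $\mathcal S$ is

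$$\sigma_e(s)=\sum_{n\geq0}\binom{n+e-1}{e-1}^2s^n.$$

Its coefficient is a polynomial in $n$ with leading term $n^{2e-2}/((e-1)!)^2$. Hence

$$\lim_{s\to1^-}(1-s)^{2e-1}\sigma_e(s)=\binom{2e-2}{e-1}.\tag{1}$$

The factor $N_0$ does not change the multiplicity. ∎

## III. Case 2: $r=2$ and $F=L\oplus L$

Here $N=H^1(X,\mathcal O)\otimes\mathfrak{sl}_2$, and $H=GL_2$ acts through $PGL_2=SO_3$. So $A_E$ is the graded ring $B=\bigoplus B_j$ of $SO_3$-invariants of $g$ vectors $v_1,\dots,v_g\in k^3$. By the first fundamental theorem ([W], theorem 2.9.A), it is generated by the scalar products $T_{ij}=v_i\cdot v_j$ and the determinants $T_{ijl}=\det(v_i,v_j,v_l)$. Multiplying determinants gives

$$T_{i_1i_2i_3}T_{j_1j_2j_3}=\det(T_{i_aj_b})_{1\le a,b\le3}.\tag{1}$$

Let $B^+$ and $B^-$ be the even and odd parts of $B$, and let $\mathfrak M$ be the ideal of the origin.

**LEMMA 1.** — *For every $n\geq0$, one has $\mathfrak M^n=\bigoplus_{j\ge2n}B_j$.*

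Proof: since $B_1=0$, the left side is contained in the right side, with equality for $n\leq1$. A product of generators of total degree $j\ge4$ contains either a scalar product or two determinants. By (1), it follows that $B_j=B_2B_{j-2}$ for $j\geq4$. We conclude by induction on $n$. ∎

**THEOREM 2.** — *The ring of the tangent cone of $SU(2,d)$ at $[L\oplus L]$ is $B^+\oplus B^-$, where the $B^+$-module $B^-$ is made an ideal of square zero. The Zariski tangent space is $\operatorname{Sym}^2H^1(X,\mathcal O)\oplus\bigwedge^3H^1(X,\mathcal O)$, and the multiplicity is*

$$\mu_g=\frac{2^{g-2}}{g-1}\binom{2g-4}{g-2}.$$

Proof: by lemma 1, $\mathfrak M^n/\mathfrak M^{n+1}=B_{2n}\oplus B_{2n+1}$ and $B_{2a+1}B_{2b+1}\subset\mathfrak M^{a+b+1}$. This gives the tangent cone. The $T_{ij}$ $(i\le j)$ and the $T_{ijl}$ $(i<j<l)$ have distinct multidegrees, so they form a basis of $B_2\oplus B_3$. This gives the tangent space.

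Put $P(t)=\sum_j\dim(B_j)\,t^j$. The Hilbert series of the local ring is $h(s)=\sum_n(\dim B_{2n}+\dim B_{2n+1})s^n$, so that

$$t\,h(t^2)\le P(t)\le h(t^2)\qquad(0<t<1).\tag{2}$$

The irreducible characters of $SO_3$ are the sums $z^{-a}+\dots+z^a$. Therefore the invariants of a representation with character $\chi(z)$ have as dimension the constant term in $z$ of $\frac12(2-z-z^{-1})\chi(z)$.

The graded character of $k[N]$ is $(1-t)^{-g}\Delta^{-g}$, where $\Delta=(1-tz)(1-tz^{-1})$. By the binomial expansion, the constant term in $z$ of $\Delta^{-e}$ is $\sigma_e(t^2)$. Since $t(2-z-z^{-1})=\Delta-(1-t)^2$, we find

$$P(t)=\frac{\sigma_{g-1}(t^2)-(1-t)^2\sigma_g(t^2)}{2t\,(1-t)^g}.$$

Formula (1) of section II now gives

$$\lim_{t\to1^-}(1-t^2)^{3g-3}P(t)=2^{g-1}\left[\binom{2g-4}{g-2}-\frac14\binom{2g-2}{g-1}\right]=\mu_g.$$

By (2), $h(s)\sim\mu_g(1-s)^{-(3g-3)}$. ∎

*Remark 3:* for $g=2,3,4,5$ the multiplicity is $1,2,8,40$. For $g\geq 3$, theorem III.4 of [L] gives it as $1+\binom g3-\binom{g-3}3$ times the degree of the variety of symmetric $g\times g$ matrices of rank $\le3$. This agrees with theorem 2 for $g=3$, but yields $20$ instead of $8$ for $g=4$. The first factor arises there as $1+\operatorname{rank}_{B^+}B^-$. It should be $2$, since multiplication by $T_{123}$ embeds the non zero module $B^-$ in the domain $B^+$.

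The appearance of Catalan numbers in the Hilbert series of $SO_3$-invariants is known (see [H-L-M-M]). The leading coefficient for general representations of $SL_2$ is computed in [C-H-H-S].

Suppose now that $X$ is non hyperelliptic of genus 3. By [N-R], $SU(2,0)$ embeds in $\mathbf P^7$ as a quartic hypersurface, the Coble quartic, and its non stable locus is the Kummer variety $K(X)$. We recover theorem III.6 of [L]; the argument for (iii) is Laszlo's.

**THEOREM 4.** — *(i) At $[L\oplus L]$, the Coble quartic is formally isomorphic to the hypersurface $T^2=\det(T_{ij})$ of $\mathbf A^7$, where $(T_{ij})$ is a symmetric $3\times3$ matrix.*

*(ii) At $[L\oplus L^{-1}]$ with $L^2\not\simeq\mathcal O$, it is formally isomorphic to a quadric cone of rank 4 in $\mathbf A^7$.*

*(iii) The eight partial derivatives of the quartic define $K(X)$ as a scheme.*

Proof: by (1), $B$ is a quotient of $k[T,T_{ij}]/(T^2-\det(T_{ij}))$. The latter ring is a domain, because a cubic is not a square. Both rings have dimension 6, so they are equal, and theorem I.3 gives (i). Assertion (ii) follows in the same way from proposition II.1, with $e=2$ and $\dim N_0=3$.

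By Euler's formula, the partial derivatives define the singular subscheme of the quartic. Its ideal is a Fitting ideal of the module of differentials, so it can be computed in any presentation of the completed local rings. At a stable point $H$ acts trivially on $N$, so the quartic is smooth there. In case (ii), the singular subscheme of the local model is a linear space. In case (i), it is defined by $T$ and the $2\times2$ minors of $(T_{ij})$, so it is the cone over the Veronese surface. These varieties have reduced completed local rings. The singular subscheme is thus reduced, with support $K(X)$. ∎
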